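\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bv}[1]{\boldsymbol{#1}}

\begin{document}

\title{Cloud and Cache-Aided Interference Management:\\ Exact One-Shot Limits and a $7/5$ Gap for General Policies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fog-aided network delivers files through multi-antenna Edge Nodes (ENs) that have caches and fronthaul links to a cloud. For uncoded caching, uncoded fronthauling and one-shot linear precoding, Zhang and Simeone determined the minimum Normalized Delivery Time (NDT) within a factor of $3/2$ for serial transmission and of $2$ for pipelined transmission. This paper determines both quantities exactly, for all system parameters. It then removes the three restrictions and characterizes the information-theoretic NDT within a factor of $7/5$, for all parameters and both modes. The best previous factor was $2$, even for single-antenna ENs. The factor tends to one as the aggregate cache capacity grows, uniformly in the size of the network. The main tool is an alignment scheme that differentiates signals formally with respect to the channel coefficients, and thereby emulates conferencing among the ENs. The information-theoretic NDT is also found exactly in several regimes. In particular, $K_T$ single-antenna ENs without fronthaul can serve $K_R\le K_T$ users at the interference-free NDT if and only if each caches at least a fraction $1/(K_T-K_R+1)$ of the library.
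\end{abstract}

\section{Introduction}

In a Fog-Radio Access Network (F-RAN), the ENs obtain content from two sources. Their caches are filled before the requests are known, and their fronthaul links reach a cloud that holds the whole library. Either source can place the same content at several ENs, which may then cooperate against interference. The resulting latency at high signal-to-noise ratio (SNR) is measured by the NDT \cite{STS}.

Zhang and Simeone \cite{ZS} studied this problem for $K_T$ ENs with $n_T$ antennas each, $K_R$ users, fractional cache size $\mu$ and fronthaul rate $r$. They allowed only uncoded caching, uncoded fronthauling and one-shot linear precoding. We call such policies \emph{one-shot}. Their main result gives the minimum one-shot NDT within a factor of $3/2$ for serial delivery, and of $2$ for pipelined delivery. Here we close both gaps, and then treat \emph{general} policies, which are free of the three restrictions.

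\textbf{Related Work:}
The one-shot model originates in \cite{NMA}. Exact one-shot results for networks without fronthaul appear in \cite{NMA,LBE}. Reference \cite{SZSKM} adds user caches to the model of \cite{ZS} and retains the factor $3/2$.

For general policies and $n_T=1$, Sengupta, Tandon and Simeone \cite{STS} proved a cut-set bound and met it within a factor of $2$. To our knowledge, no smaller factor has been established for all parameters, even for $r=0$. For $r=0$, the case $\mu=1/K_T$ is an X network \cite{CJ,SGJ}. Larger caches are treated in \cite{MN,XTL,GENE,RMTG}, and multi-antenna extensions in \cite{MIMO}. The closest scheme is due to Girgis et al.\ \cite{GENE}. For $n_T=1$, time-varying channels and integer $t=\mu K_T$, it attains the NDT
\begin{equation}\label{eq:girgis}
\max\Big\{1,\frac{K_R}{K_T}\Big\}+\frac{(\min\{K_T,K_R\}-t)^+}{K_T}.
\end{equation}
For fixed $t$ and $K_T=K_R\to\infty$, the NDTs of \cite{STS,XTL,GENE} all tend to $2$.

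We borrow several known tools. Signaling with integer polynomials in the channel coefficients is real interference alignment \cite{MOMK}, and receivers that decode all the coefficients of such a polynomial appear in \cite{NW,NMC}. The coded exchange in Section~\ref{sec:proofach} is that of device-to-device caching and coded distributed computing \cite{JCM,LMYA}. The new ingredient is Lemma~\ref{lem:conf}, which obtains the effect of this exchange without any link between the ENs.

\textbf{Main contributions:}
\begin{itemize}
\item The minimum one-shot NDT is given in closed form for all parameters, under serial and pipelined delivery (Propositions~\ref{pro:os} and~\ref{pro:pipe}).
\item The minimum NDT over general policies is characterized within a factor of $7/5$, for all parameters and both modes (Propositions~\ref{pro:gap} and~\ref{pro:pipe}). The scheme divides the second term of \eqref{eq:girgis} by $t$, so that the limit $2$ above becomes $1+1/t$.
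\item The minimum NDT over general policies is found exactly for small caches with slow fronthaul, and whenever $K_R\le n_T+1$. A coded placement attains the least cache size that permits an NDT of one, whenever $n_T$ divides $K_R-1$ (Propositions~\ref{pro:coded} and~\ref{pro:exact}).
\end{itemize}
Section~\ref{sec:model} defines the model, and Section~\ref{sec:os} solves the serial one-shot problem. Sections~\ref{sec:ach} and~\ref{sec:analysis} treat general policies. Section~\ref{sec:pipe} covers pipelining, and Section~\ref{sec:con} states what remains open.

\textbf{Notation:}
We write $[K]=\{1,\dots,K\}$ and $(x)^+=\max\{x,0\}$, and $\bv e_k$ is the $k$th unit vector. Logarithms are binary. The \emph{interpolant} of a sequence indexed by $m=1,2,\dots$ is its extension to $[1,\infty)$ that is linear on each interval $[m,m+1]$.

\section{System Model and Performance Metric}\label{sec:model}

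\subsection{System Model}

The library consists of $N\ge K_R$ independent, uniformly distributed files $W_1,\dots,W_N$ of $L$ bits. User $k$ has one antenna and requests $W_{d_k}$. Throughout, we set
\begin{equation}
M=K_Tn_T,\quad S=\min\{M,K_R\},\quad \kappa=\frac{K_R}{M},\quad
\delta_0=\frac{K_R}{S}=\max\{1,\kappa\},\quad t=\mu K_T .
\end{equation}
In each channel use, the users receive the entries of $H\bv x+\bv z$. Here $\bv x\in\mathbb C^M$ collects the antenna inputs, and $\bv z$ is white Gaussian noise of unit variance. Each EN has average power at most $P$. The matrix $H=(h_{ka})\in\mathbb C^{K_R\times M}$ has columns $\bv h_a$. It is drawn from a distribution with a density, is fixed during delivery, and is known to all nodes at that time. Almost surely, all its square submatrices are nonsingular.

A \emph{general policy} is defined as in \cite{STS}. For each file, each EN caches a function of that file of at most $\mu L$ bits, chosen without knowledge of $\bv d$ or $H$. The cloud then sends each EN at most $T_FC_F$ bits, where $C_F=r\log P$. These bits may depend on the library, $\bv d$ and $H$. Finally, the ENs transmit for $T_E$ channel uses, each on the basis of its cache, its fronthaul message, $\bv d$ and $H$. Policies must be reliable: for almost every $H$, every $\bv d$ and all large $P$, the error probability vanishes as $L\to\infty$.

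In a \emph{one-shot policy} \cite{ZS}, each file is cut into $F$ equal packets, with $F$ arbitrary. Caches and fronthaul messages are sets of packets, and an EN caches at most $\mu F$ packets of each file. In each of $B$ blocks, the ENs linearly precode packets that they hold, so that every user served in the block receives one packet free of interference.

\subsection{Performance Metric: NDT}

The \emph{fronthaul load} and the \emph{edge NDT} of a policy are
\begin{equation}
f=\lim_{P\to\infty}\lim_{L\to\infty}\frac{K_TT_FC_F}{K_RL},\qquad
\delta_E=\lim_{P\to\infty}\lim_{L\to\infty}\frac{T_E\log P}{L}.
\end{equation}
In converse proofs, the limits are taken along subsequences if necessary. A one-shot policy has $\delta_E=B/F$. The fronthaul NDT is
\begin{equation}
\delta_F(f)=\frac{K_Rf}{K_Tr},
\end{equation}
which for $r=0$ is read as $0$ if $f=0$ and as $\infty$ otherwise. The serial NDT is $\delta_F(f)+\delta_E$ for the worst-case demand. Its infimum is denoted by $\delta^*(\mu,r)$ over general policies, and by $\delta^*_{os}(\mu,r)$ over one-shot policies.

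We call $(f,\delta_E)$ \emph{achievable} if, for every $\epsilon>0$, some policy has load at most $(1+\epsilon)f$ and edge NDT at most $(1+\epsilon)\delta_E$. By file splitting, the achievable triples $(t,f,\delta_E)$ form a convex set. In the constructions, repeated requests are treated as distinct files, $t$ and $f$ are rational, and $F$ is divisible as needed. Other values follow by continuity: decrease $t$ slightly and, if $f>0$, increase $f$ slightly, keeping $t+f\ge1$.

\section{Minimum NDT for One-Shot Policies}\label{sec:os}

\subsection{Minimum NDT}

Let $u(m)=\min\{mn_T,S\}$, let $g$ be the interpolant of $g(m)=K_R/u(m)$, and set $\sigma_m=g(m)-g(m+1)$. Since $g(m)=\max\{K_R/(mn_T),\delta_0\}$, the function $g$ is convex and non-increasing. It is constant on $[K_T,\infty)$.

\begin{proposition}\label{pro:os}
A pair $(f,\delta_E)$ with $f\ge0$ is achievable by one-shot policies if and only if
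\begin{equation}\label{eq:osregion}
t+f\ge1\quad\text{and}\quad\delta_E\ge g(t+f).
\end{equation}
Consequently, with $m^\circ=\min\{m\ge1:\sigma_m\le K_R/(K_Tr)\}$,
\begin{equation}\label{eq:os}
\delta^*_{os}(\mu,r)=\frac{K_R(m^\circ-t)^+}{K_Tr}+g\big(\max\{t,m^\circ\}\big).
\end{equation}
\end{proposition}

\emph{Example 1.} For $K_T=8$, $K_R=32$, $n_T=4$, $r=0$ and $\mu=3/16$, the lower bound of \cite{ZS} is $16/3$, whereas the exact value is $6$. More generally, when $(m+1)n_T\le S$, the multiplicity $m^\circ$ moves from $m$ to $m+1$ at $K_Tr/n_T=m(m+1)$. The rounding rule of \cite{ZS} makes this move at $(m+1/2)^2$.

\subsection{Proof of Proposition~\ref{pro:os}}

The scheme is the clustered zero forcing of \cite{ZS}. The converse replaces the Cauchy--Schwarz step of \cite{ZS} by Jensen's inequality for the interpolant, a device familiar from coded caching \cite{YMA}.

\emph{Converse.} Fix distinct requests. Let $m_p\ge1$ be the number of ENs that hold the requested packet $p$ after fronthaul transmission. The average of $m_p$ over the $K_RF$ requested packets is at most $t+f$, so $t+f\ge1$.

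Suppose that $p$ is delivered in a block that serves $\ell$ users. Its precoder is a nonzero vector supported on $m_pn_T$ antennas, and it is annihilated by $\ell-1$ rows of $H$. As all square submatrices are nonsingular, $\ell\le m_pn_T$, and hence $\ell\le u(m_p)$. The numbers $1/u(m_p)$ therefore sum to at most one in each block. It follows that
\[
\delta_E=\frac BF\ge\frac1F\sum_p\frac1{u(m_p)}=\frac1{K_RF}\sum_p g(m_p)\ge g(t+f).
\]

\emph{Achievability.} Put $\tau=\min\{t+f,K_T\}$. Give the packet positions of a file the multiplicities $\lfloor\tau\rfloor$ and $\lceil\tau\rceil$, with average $\tau$. Spread the positions of multiplicity $m$ evenly over all clusters of $m$ ENs. Each cluster caches a fraction $\min\{1,t/\tau\}$ of its positions, and receives the other requested packets over the fronthaul. The cache constraint holds, and the load is $(\tau-t)^+\le f$. The clusters transmit in turn, each zero forcing to $u(m)$ cyclically chosen users per block. This gives $\delta_E=g(\tau)=g(t+f)$.

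Finally, $\delta^*_{os}$ is the minimum of $K_R(\tau-t)/(K_Tr)+g(\tau)$ over $\tau\ge\max\{1,t\}$. For $r>0$ this function is convex, with slope $K_R/(K_Tr)-\sigma_m$ on $[m,m+1]$. It is thus minimized at $\tau=\max\{t,m^\circ\}$. For $r=0$ we have $f=0$ and $m^\circ=1$, and \eqref{eq:os} is immediate. \hfill$\blacksquare$

\section{Achievable NDT for General Policies}\label{sec:ach}

\subsection{Achievable NDT}

Let $\varphi$ be the interpolant of
\begin{equation}\label{eq:phi}
\varphi(m)=\delta_0+\frac{(S-mn_T)^+}{mM},
\end{equation}
which equals $\delta_0$ for $m\ge K_T$. For $f\ge(1-t)^+$, define
\begin{equation}\label{eq:E}
E_{ach}(f)=
\begin{cases}
\max\big\{1,\ \kappa f+(1-f)\,\varphi\big(\frac{t}{1-f}\big)\big\}, & f<1,\\
\delta_0, & f\ge1.
\end{cases}
\end{equation}

\begin{proposition}\label{pro:ach}
For every $f\ge(1-t)^+$, the pair $(f,E_{ach}(f))$ is achievable with uncoded caching. Hence
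\begin{equation}
\delta^*(\mu,r)\le\delta_{ach}(\mu,r)=\inf_{f\ge(1-t)^+}\{\delta_F(f)+E_{ach}(f)\}.
\end{equation}
\end{proposition}

For $r=0$, $n_T=1$ and integer $t$, this is \eqref{eq:girgis} with its second term divided by $t$. Constructions for special parameters can do better, such as that of \cite{XTL} for $t=K_R-1$. With coded caches, the ideal NDT can also be reached.

\begin{proposition}\label{pro:coded}
If $K_R\le M$ and $\mu\ge n_T/(M-K_R+1)$, then $(f,\delta_E)=(0,1)$ is achievable.
\end{proposition}

For instance, $100$ single-antenna ENs can serve $50$ users at NDT one with $\mu=1/51$, while \eqref{eq:girgis} requires $\mu=1/2$. The fraction $1/(M-K_R+1)$ parallels the optimal download per helper in the repair of MDS codes, which is also attained by alignment \cite{CJMRS}. The two propositions are proved in Sections~\ref{sec:proofach} and~\ref{sec:proofcoded}.

\subsection{Algebraic Schemes}

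Regard the $h_{ka}$ as indeterminates. Let $\F=\mathbb Q(H)$ be the field of rational functions in them, and write $\partial_{ka}=\partial/\partial h_{ka}$. A \emph{symbol} is an element of $\F$. A node may \emph{compute} from the symbols it holds by a fixed finite sequence of the following steps: adding two symbols, multiplying by a fixed element of $\F$, applying some $\partial_{ka}$, and permuting the indeterminates.

In an \emph{algebraic scheme} with parameters $(F,s,c,T)$, each file consists of $F$ arbitrary symbols. Each EN caches at most $s$ symbols computed from each file, independently of the demand. It then receives at most $c$ symbols computed by the cloud. In each of $T$ slots, every EN computes the inputs of its own antennas, and user $k$ obtains the $k$th entry of $H\bv x\in\F^{K_R}$. Each user must be able to compute its requested file.

\begin{lemma}\label{lem:real}
An algebraic scheme yields, for every $\epsilon>0$, a general policy with
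\[
\mu\le(1+\epsilon)\frac sF,\qquad f\le(1+\epsilon)\frac{K_Tc}{K_RF},\qquad\delta_E\le(1+\epsilon)\frac TF .
\]
If all cached symbols are file symbols, then caching is uncoded and $\mu=s/F$ suffices.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:real}.
\end{proof}

In this policy, data are carried by the integer coefficients of polynomials, and a user decodes all the coefficients of each polynomial it receives. Differentiation acts on these lists of coefficients. It requires no variation of the physical channel.

The next lemma shows that whatever one antenna has sent can later be used as if all ENs knew it.

\begin{lemma}[Virtual conferencing]\label{lem:conf}
Suppose that $\bv x(1),\dots,\bv x(T_1)\in\F^M$ have been sent, and that each EN can compute its own entries of $\bv x'\in\F^M$. For any fixed matrices $A_1,\dots,A_{T_1}\in\F^{K_R\times M}$, one further slot allows every user $k$ to compute the $k$th entry of
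\begin{equation}\label{eq:conf}
H\bv x'+\sum_{b=1}^{T_1}A_b\,\bv x(b).
\end{equation}
\end{lemma}
\begin{proof}
For $A\in\F^{K_R\times M}$, let $\partial_A=\sum_{k,a}A_{ka}\partial_{ka}$ act entrywise. Then $\partial_AH=A$, and the product rule gives
\begin{equation}\label{eq:leibniz}
\partial_A(H\bv x)=A\bv x+H\,\partial_A\bv x .
\end{equation}
The ENs send $\bv x'-\sum_b\partial_{A_b}\bv x(b)$. For this, each antenna only differentiates its own past inputs. User $k$ adds $\sum_b\partial_{A_b}y_k(b)$ to its new output, where $y_k(b)$ is its output in slot $b$. By \eqref{eq:leibniz}, the result is the $k$th entry of \eqref{eq:conf}.
\end{proof}

\subsection{Example}

\emph{Example 2.} Let $K_T=K_R=3$, $n_T=1$, $\mu=2/3$ and $r=0$. Each file has six symbols, indexed by the ordered pairs $(j,i)$ with $j\ne i$. Symbol $(j,i)$ is cached at the two ENs other than $j$. Let $\bv w^{ji}\in\F^3$ collect the requested symbols with this index. Zero forcing would send $\bv u^{ji}=H^{-1}\bv w^{ji}$, but EN $j$ cannot compute its entry $u^{ji}_j$.

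In a first slot, EN $i$ sends $c_i=\sum_{j\ne i}u^{ji}_j$. EN $j$ can compute $u_j^{ji}-c_i$, since it knows the other term of $c_i$. Lemma~\ref{lem:conf}, with $\bv x'=\bv u^{ji}-c_i\bv e_j$ and $A_1=\bv h_j\bv e_i^{T}$, now delivers $H\bv u^{ji}=\bv w^{ji}$ in one slot. Six symbols thus take seven slots. This recovers the NDT $7/6$ of \cite{MN} by a method that extends to all networks.

\subsection{Proof of Proposition~\ref{pro:ach}}\label{sec:proofach}

We construct an algebraic scheme and apply Lemma~\ref{lem:real}. We may assume $f\le1$. Put $\tau=\min\{t/(1-f),K_T\}$ if $f<1$, and $\tau=1$ if $f=1$.

\emph{Placement.} Leave $fF$ symbol positions uncached. Give the other positions the multiplicities $\lfloor\tau\rfloor$ and $\lceil\tau\rceil$, with average $\tau$. Spread the positions of multiplicity $m$ evenly over all clusters $\mathcal E$ of $m$ ENs, and cache them there. Each EN stores $(1-f)F\tau/K_T\le\mu F$ symbols per file.

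\emph{Decomposition.} Consider a cached position with cluster $\mathcal E$ of size $m$, and let $\bv w\in\F^{K_R}$ collect the requested symbols in that position. Choose a set $\mathcal A$ of $S$ antennas that contains $\min\{S,mn_T\}$ antennas of $\mathcal E$. Over the positions of $\mathcal E$, use all such sets equally often. The first $S$ rows of the columns indexed by $\mathcal A$ form an invertible matrix over $\F$, so there is a unique expansion
\begin{equation}\label{eq:decomp}
\bv w=\sum_{a\in\mathcal A}u_a\bv h_a+\sum_{k=S+1}^{K_R}v_k\bv e_k .
\end{equation}
Every EN of $\mathcal E$ can compute all these coefficients.

\emph{Posted symbols.} We now select the symbols that will be sent, or \emph{posted}, in the first phase. Each $v_k$ is posted by one EN of $\mathcal E$, and these ENs share the task evenly.

For a set $\mathcal G$ of $m+1$ ENs and $j\in\mathcal G$, list all coefficients $u_a$ such that the cluster is $\mathcal G\setminus\{j\}$ and $a$ is an antenna of EN $j$. By symmetry, the length of the list depends only on $m$. Cut it into $m$ equal sublists $U_{\mathcal G,j,i}$, indexed by $i\in\mathcal G\setminus\{j\}$. EN $i\in\mathcal G$ posts the entrywise sum
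\begin{equation}\label{eq:shuffle}
\sum_{j\in\mathcal G\setminus\{i\}}U_{\mathcal G,j,i}.
\end{equation}
It can do so because it belongs to every cluster involved.

For a coefficient $u_a$ in \eqref{eq:decomp}, put $c_a=0$ if antenna $a$ belongs to $\mathcal E$. Otherwise, let $c_a$ be the posted sum that contains $u_a$. In both cases, the EN $j$ that owns antenna $a$ can compute $u_a-c_a$. Indeed, the other terms of $c_a$ come from clusters $\mathcal G\setminus\{j'\}$ with $j'\ne j$, and these contain $j$.

Each sum in \eqref{eq:shuffle} covers $m$ coefficients. A position of multiplicity $m$ therefore accounts for
\[
K_R-S+\frac{(S-mn_T)^+}{m}=M\big(\varphi(m)-1\big)
\]
posted symbols. All ENs post equally many, and each divides them evenly among its antennas. Every antenna thus posts $(1-f)F(\varphi(\tau)-1)$ symbols.

\emph{First phase.} Take $\delta_0fF$ slots. In each, choose $S$ users and $S$ \emph{cloud-fed} antennas cyclically. Every user is chosen $fF$ times, and every antenna is cloud-fed $\kappa fF$ times. An antenna sends its posted symbols in the slots where it is not cloud-fed, and in additional slots if needed. It sends zero when it has nothing left to post.

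The cloud knows all posted symbols. In each of the $\delta_0fF$ slots, it solves an invertible $S\times S$ system for the cloud-fed inputs, so that each chosen user receives exactly one of its uncached symbols. It sends these inputs over the fronthaul. Each EN receives $c=n_T\kappa fF=K_RfF/K_T$ symbols, which corresponds to the load $f$. The phase lasts
\[
T_1=F\max\big\{\delta_0f,\ \kappa f+(1-f)(\varphi(\tau)-1)\big\}
\]
slots.

\emph{Second phase.} Use one slot for each cached position. Set $x'_a=u_a-c_a$ for $a\in\mathcal A$, and $x'_a=0$ otherwise. By \eqref{eq:decomp},
\[
\bv w-H\bv x'=\sum_{a\in\mathcal A}c_a\bv h_a+\sum_{k>S}v_k\bv e_k .
\]
The right-hand side is a fixed $\F$-linear function of the inputs of the first phase. Lemma~\ref{lem:conf} therefore delivers $\bv w$.

In total,
\[
\frac TF=\max\{\delta_0f+1-f,\ \kappa f+(1-f)\varphi(\tau)\}.
\]
If $\kappa\le1$, the first entry is $1$. If $\kappa>1$, the first entry lies between $1$ and the second. In both cases $T/F=E_{ach}(f)$. \hfill$\blacksquare$

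\subsection{Proof of Proposition~\ref{pro:coded}}\label{sec:proofcoded}

For $K_R=1$ the claim follows from Proposition~\ref{pro:ach}, so let $K_R\ge2$. Take $F=M-K_R+1$. For a file $(w_1,\dots,w_F)$, let $\bv v\in\F^M$ be the unique vector with
\[
v_a=w_a\ \text{ for }a<F,\qquad H\bv v=w_F\,\bv e_1 .
\]
It exists because the last $K_R$ columns of $H$ are independent over $\F$. Each EN caches the $n_T$ entries of $\bv v$ that belong to its antennas. These are formal rational functions, so no channel knowledge is used.

Suppose that user $k$ requests this file. The ENs exchange the indeterminates $h_{1a}$ and $h_{ka}$, for all $a$, in their cached entries. We mark the result of this exchange by a superscript $(k)$. The exchange is a field automorphism that swaps rows $1$ and $k$ of $H$. Hence $v^{(k)}_a=w^{(k)}_a$ for $a<F$, and $H\bv v^{(k)}=w_F^{(k)}\bv e_k$. By \eqref{eq:leibniz},
\[
H\,\partial_{ka}\bv v^{(k)}=\big(\partial_{ka}w_F^{(k)}-w_a^{(k)}\big)\bv e_k\qquad\text{for }a<F .
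\]
The ENs send $\sum_k\partial_{ka}\bv v^{(k)}$ in slot $a<F$, and $\sum_k\bv v^{(k)}$ in slot $F$. User $k$ receives $w_F^{(k)}$ and each $\partial_{ka}w_F^{(k)}-w_a^{(k)}$. It computes all the $w_a^{(k)}$ and undoes the exchange. Thus $s=n_T$, $c=0$ and $T=F$.

Lemma~\ref{lem:real} may exceed the cache size $n_T/F$ by a factor $1+\epsilon$. Since $n_T/F>1/K_T$, the excess is removed by serving a fraction $O(\epsilon)$ of each file with Proposition~\ref{pro:ach} at $t=1$ and $f=0$. This adds $O(\epsilon)$ to the edge NDT. \hfill$\blacksquare$

\section{Normalized Delivery Time Analysis for General Policies}\label{sec:analysis}

\subsection{Lower Bound on the Minimum NDT}

Put $\gamma=\min\{\kappa,1/\kappa\}$ and $\eta=n_T/S$. Let $\mathcal L$ consist of $1$ and all positive integer multiples of $\eta$ that are at most $1$. Define
\begin{equation}\label{eq:q}
q_\lambda(\tau)=\frac{1-(1-\lambda)(1-\gamma\lambda)\tau}{\lambda},\qquad
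\varphi_{lb}(\tau)=\delta_0\max_{\lambda\in\mathcal L}q_\lambda(\tau).
\end{equation}
Let $E_{lb}$ be given by \eqref{eq:E} with $\varphi_{lb}$ in place of $\varphi$. The following is the multi-antenna form of the cut-set bound in \cite[Proposition~1]{STS}.

\begin{proposition}\label{pro:lb}
For distinct requests, every general policy satisfies $\delta_E\ge1$ and
\begin{equation}\label{eq:cut}
jn_T\,\delta_E+(K_T-j)\Big(\frac{K_Rf}{K_T}+(K_R-jn_T)\mu\Big)\ge K_R,
\qquad j=0,1,\dots,\lfloor S/n_T\rfloor .
\end{equation}
Consequently $f\ge(1-t)^+$, $\delta_E\ge E_{lb}(f)$, and
\begin{equation}
\delta^*(\mu,r)\ge\delta_{lb}(\mu,r)=\inf_{f\ge(1-t)^+}\{\delta_F(f)+E_{lb}(f)\}.
\end{equation}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:lb}.
\end{proof}

\subsection{Minimum NDT}

\begin{proposition}\label{pro:exact}
The following statements hold for general policies.
\begin{itemize}
\item[(a)] If $\mu\le1/K_T$ and $(K_T-1)r\le n_T$, then
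\[
\delta^*(\mu,r)=\frac{K_R(1-t)}{K_Tr}+\max\{1,\ \kappa+(K_T-1)\mu\}.
\]
\item[(b)] If $K_R\le M$ and $n_T$ divides $K_R-1$, then $\delta^*(\mu,r)=1$ if and only if $\mu\ge n_T/(M-K_R+1)$.
\item[(c)] If $K_R\le n_T+1$, then $(f,E_{lb}(f))$ is achievable for every $f\ge(1-t)^+$. Hence $\delta^*=\delta_{lb}$ for all $\mu$ and $r$.
\end{itemize}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:exact}.
\end{proof}

For $n_T=1$, reference \cite{STS} established (a) when $K_R\ge K_T$, and (c) for the $2\times2$ network. For arbitrary parameters, we have the following guarantee.

\begin{proposition}\label{pro:gap}
For all $K_T$, $K_R$, $n_T$, $\mu\in[0,1]$ and $r\ge0$,
\begin{equation}
\delta_{lb}(\mu,r)\le\delta^*(\mu,r)\le\delta_{ach}(\mu,r)\le\frac75\,\delta_{lb}(\mu,r).
\end{equation}
If $t\ge1$, the factor $7/5$ may also be replaced by $1+\gamma/\lfloor t\rfloor$.
\end{proposition}
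\begin{proof}
See Appendix~\ref{app:gap}.
\end{proof}

\begin{remark}
For $K_R=M$, $r=0$ and integer $t\ge1$, the bounds also determine the excess over the ideal NDT within a constant factor:
\[
\frac14\Big(\frac1t-\frac1{K_T}\Big)\le\delta^*(\mu,0)-1\le\frac1t-\frac1{K_T}.
\]
The right inequality is \eqref{eq:phi}. For the left one, let $i$ be the integer nearest to $1/(2\mu)$, with ties rounded down. Then $i<K_T$ and $i(1-i\mu)\ge(1/\mu-1)/4$, while \eqref{eq:cut} with $j=K_T-i$ gives $\delta_E-1\ge i(1-i\mu)/(K_T-i)$. By contrast, $\delta^*_{os}(\mu,0)=K_T/t$ grows without bound when $t$ is fixed.
\end{remark}

\section{Pipelined Fronthaul-Edge Transmission}\label{sec:pipe}

In pipelined delivery, the fronthaul and the wireless channel operate at the same time, and each EN uses its fronthaul data causally. The NDT is the total duration, normalized by $L/\log P$. Let $\delta^*_{p,os}$ and $\delta_p^*$ be its infima over one-shot and general policies, and define
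\[
\delta_{p,lb}(\mu,r)=\inf_{f\ge(1-t)^+}\max\{\delta_F(f),E_{lb}(f)\}.
\]

\begin{proposition}\label{pro:pipe}
For all parameters,
\begin{equation}\label{eq:pos}
\delta^*_{p,os}(\mu,r)=\max\bigg\{\frac{K_R(1-t)^+}{K_Tr},\
\max_{m\in[K_T]}\frac{g(m)+\sigma_m(m-t)}{1+\sigma_mK_Tr/K_R}\bigg\}
\end{equation}
and
\begin{equation}\label{eq:pgap}
\delta_{p,lb}(\mu,r)\le\delta_p^*(\mu,r)\le\frac75\,\delta_{p,lb}(\mu,r).
\end{equation}
The factor $7/5$ may be replaced by $1+\gamma/\lfloor t\rfloor$ if $t\ge1$, and by $1$ if $K_R\le n_T+1$.
\end{proposition}
\begin{proof}
We use the block-Markov conversion of \cite{STS,ZS}. Split each file into $J$ parts and apply a serial policy to each. Send the fronthaul data of one part during the edge transmission of the preceding part. The NDT is at most $(1+1/J)\max\{\delta_F(f),\delta_E\}$, and we let $J\to\infty$.

Conversely, a pipelined policy with NDT $\delta$ can be run serially by completing its fronthaul transmission first. It then has load at most $K_Tr\delta/K_R$ and edge NDT at most $\delta$.

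For one-shot policies, \eqref{eq:osregion} now shows that $\delta$ can be approached if and only if $\tau=t+K_Tr\delta/K_R$ satisfies $\tau\ge1$ and $g(\tau)\le\delta$. By convexity, $g(\tau)=\max_{m\in[K_T]}\{g(m)-\sigma_m(\tau-m)\}$. Solving these linear inequalities for $\delta$ gives \eqref{eq:pos}.

For general policies, the lower bound follows from Proposition~\ref{pro:lb}. The upper bounds follow from Propositions~\ref{pro:ach} and~\ref{pro:exact}(c), because Appendix~\ref{app:gap} bounds $E_{ach}(f)/E_{lb}(f)$ for every $f$.
\end{proof}

\section{Conclusions}\label{sec:con}

The one-shot problem of \cite{ZS} has been solved exactly for both delivery modes. Without the one-shot restrictions, the minimum NDT has been characterized within a factor of $7/5$, and a bounded number of copies of the library was shown to give nearly the performance of full cooperation in networks of any size. The alignment schemes are asymptotic: they need exact channel knowledge and very high SNR.

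The exact NDT of general policies for all parameters remains open. For $r=0$, $\kappa=0.8$, $t=1.45$ and $K_T\to\infty$, the ratio $\delta_{ach}/\delta_{lb}$ exceeds $1.39$. A substantially smaller factor therefore requires a new scheme or a converse beyond \eqref{eq:cut}.

\appendices

\section{Proof of Lemma~\ref{lem:real}}\label{app:real}

We use the following consequence of a theorem of Kleinbock \cite[Theorem~1.1]{Kl}. Let $\phi_1,\dots,\phi_n$ be holomorphic on $\mathbb C^\nu$, with $1,\phi_1,\dots,\phi_n$ linearly independent over $\mathbb R$, and let $\omega>(n-1)/2$. Then, at almost every point, the inequality
\begin{equation}\label{eq:kl}
\Big|a_0+\sum_{i=1}^na_i\phi_i\Big|\le\Big(\max_{i\ge1}|a_i|\Big)^{-\omega}
\end{equation}
has only finitely many integer solutions with $(a_1,\dots,a_n)\ne0$.

\emph{Finite alphabets.} By the product rule, every cached, fronthauled, transmitted or received symbol is a finite sum of terms $\rho\,\partial^\beta\pi(w)$. Here $w$ is a file symbol, $\pi$ permutes the indeterminates, $\partial^\beta$ is an iterated derivative, and $\rho\in\F$ is fixed. Finitely many $\rho$ occur over all demands. Choose a nonzero $\Delta\in\mathbb Z[H]$ such that every $\Delta\rho$ lies in $\mathbb Z[H]$, and let $D_0$ bound the degrees of these products.

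Restrict the file symbols to polynomials of degree at most $D$ with coefficients in $\{0,\dots,Q-1\}$. With $\nu=K_RM$, put
\[
n_0=\binom{D+\nu}{\nu},\qquad n_1=\binom{D+D_0+\nu}{\nu},\qquad Q=\big\lfloor P^{1/(n_1+3)}\big\rfloor .
\]
A file symbol takes $Q^{n_0}$ values. After multiplication by $\Delta$, every cached, fronthauled, transmitted or received symbol lies in the set $\mathcal P$ of integer polynomials of degree at most $D+D_0$ with coefficients bounded by $CQ$ in absolute value. The constant $C$ depends on $D$ but not on $Q$. Such a symbol can therefore be cached or fronthauled exactly with $\lceil n_1\log(2CQ+1)\rceil$ bits, without reference to the channel realization.

\emph{One slot.} Antenna $a$ sends $Q^{n_1/2}(\Delta x_a)(H)$, where the polynomial is evaluated at the actual channel. For fixed $H$ its power is $O(Q^{n_1+2})$, so the power constraint holds for large $P$. User $k$ observes $Q^{n_1/2}(\Delta y_k)(H)$ plus noise, where $y_k$ is the $k$th entry of $H\bv x$.

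Apply \eqref{eq:kl} to the $n_1-1$ nonconstant monomials of degree at most $D+D_0$, with $\omega=(n_1-1)/2$. Almost surely, no nonzero integer polynomial vanishes at $H$, so the finitely many exceptions affect only a constant. Hence, for almost every $H$, the values of distinct members of $\mathcal P$ differ by at least $C'Q^{-(n_1-1)/2}$, with $C'>0$ independent of $Q$. The received constellation has minimum distance at least $C'Q^{1/2}$. The user thus recovers the formal symbol $y_k$ unless the noise magnitude is at least $C'Q^{1/2}/2$. The probability of this event vanishes as $P\to\infty$.

\emph{Outer code.} Fix a small $\theta>0$ and cut each file into $F$ packets. For large $Q$, the Gilbert--Varshamov bound gives a code of any length $J$ over an alphabet of size $Q^{n_0}$, with minimum distance greater than $2\theta J$ and at least $Q^{(1-3\theta)n_0J}$ codewords. Encode each packet separately, with
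\[
J=\Big\lceil\frac{L}{(1-3\theta)Fn_0\log Q}\Big\rceil ,
\]
and run the algebraic scheme once for each code position. For large $P$, the probability that a run contains an excessive noise sample is below $\theta/2$, independently across runs. By the law of large numbers, all packets are decoded with probability tending to one as $L\to\infty$.

Letting $L\to\infty$ and then $P\to\infty$, the cache size, load and edge NDT exceed $s/F$, $K_Tc/(K_RF)$ and $T/F$ by at most the factor
\[
\frac{n_1+3}{(1-3\theta)n_0}.
\]
This is below $1+\epsilon$ for large $D$ and small $\theta$. If the cached symbols are file symbols, an EN simply stores the corresponding packets and encodes them at delivery time. \hfill$\blacksquare$

Since slots are detected separately, the proof also applies when $H$ is redrawn independently in every channel use, as in \cite{XTL,GENE}. An EN then stays silent whenever its input would exceed the power limit, an event of vanishing probability that the outer code absorbs.

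\section{Proof of Proposition~\ref{pro:lb}}\label{app:lb}

The argument follows \cite{STS}. Fix a channel matrix with nonsingular square submatrices for which the policy is reliable. Let $d_k=k$, and condition throughout on the unrequested files. The terms $o(L)$ below refer to $L\to\infty$, and the constants in $O(\cdot)$ do not depend on $P$. Fano's inequality for one user gives $L\le T_E(\log P+O(1))+o(L)$, so $\delta_E\ge1$.

Let $\ell=jn_T\le S$, $W=(W_1,\dots,W_{K_R})$ and $W'=(W_1,\dots,W_\ell)$. Let $Y$ collect the outputs of the first $\ell$ users, and $Y'$ those of the others. Let $V$ collect, for the ENs $i>j$, the fronthaul messages and the cached functions of $W_{\ell+1},\dots,W_{K_R}$. Fano's inequality and the chain rule give
\begin{align*}
K_RL&\le I(W;V,Y,W',Y')+o(L)\\
&\le \mathsf H(V)+I(W;Y|V)+\mathsf H(W'|Y)+I(W;Y'|V,Y,W')+o(L),
\end{align*}
where $\mathsf H$ denotes entropy. The first three terms satisfy
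\[
\mathsf H(V)\le(K_T-j)\big(T_FC_F+(K_R-\ell)\mu L\big),\quad
I(W;Y|V)\le\ell T_E(\log P+O(1)),\quad \mathsf H(W'|Y)=o(L).
\]
For the fourth term, note that $(V,W')$ determines the inputs of the ENs $i>j$. After their contribution is removed, $Y$ and $Y'$ become $H_1X+Z$ and $H_2X+Z'$. Here $X$ is the input of the first $j$ ENs, $Z$ and $Z'$ are noise, and $H_1$ is an invertible $\ell\times\ell$ matrix. Thus $(V,Y,W')$ determines $Y'$ up to the additive term $Z'-H_2H_1^{-1}Z$. In terms of differential entropy,
\[
I(W;Y'|V,Y,W')\le \mathsf h(Z'-H_2H_1^{-1}Z)-\mathsf h(Z')=O(T_E).
\]
Dividing by $L$ and taking limits proves \eqref{eq:cut}.

The case $j=0$ gives $t+f\ge1$. If $K_R\ge M$, the case $j=K_T$ gives $\delta_E\ge\kappa$. Hence $\delta_E\ge\delta_0$ always, which settles $f\ge1$.

Now let $f<1$, $\tau=t/(1-f)$, $j\ge1$ and $\lambda=\ell/S=j\eta$. We have $\{\ell/M,\ell/K_R\}=\{\lambda,\gamma\lambda\}$ and $K_R/\ell=\delta_0/\lambda$. Inequality \eqref{eq:cut} therefore rearranges to
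\[
\delta_E\ge\kappa f+(1-f)\frac{K_R}{\ell}\Big[1-\Big(1-\frac\ell M\Big)\Big(1-\frac\ell{K_R}\Big)\tau\Big]
=\kappa f+(1-f)\,\delta_0\,q_\lambda(\tau).
\]
The last expression is also a lower bound for $\lambda=1$, since $q_1=1$ and $\delta_E\ge\delta_0\ge\kappa$. Hence $\delta_E\ge E_{lb}(f)$. \hfill$\blacksquare$

\section{Proof of Proposition~\ref{pro:exact}}\label{app:exact}

If $K_R\ge n_T$, inequality \eqref{eq:cut} with $j=1$ reads
\begin{equation}\label{eq:Lambda}
\delta_E\ge\Lambda(t,f)=\kappa+(K_T-1)\Big(\frac t{K_T}-\kappa(t+f-1)\Big).
\end{equation}
In this case $\varphi(1)=\kappa+1-1/K_T$. For $t\le1$, Proposition~\ref{pro:ach} then gives
\begin{equation}\label{eq:face}
E_{ach}(1-t)=\max\{1,\Lambda(t,1-t)\}=\max\{1,\ \kappa+(K_T-1)\mu\}.
\end{equation}
If $K_R<n_T$, all three expressions in \eqref{eq:face} equal $1$.

\emph{(a)} Achievability follows from \eqref{eq:face}. For the converse, we have $f\ge1-t$ and $\delta_E\ge1$, which suffices when the maximum equals $1$. Otherwise \eqref{eq:Lambda} applies. The sum $\delta_F(f)+\Lambda(t,f)$ is non-decreasing in $f$, because $K_R/(K_Tr)=\kappa n_T/r\ge(K_T-1)\kappa$. It is therefore smallest at $f=1-t$.

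\emph{(b)} Sufficiency is Proposition~\ref{pro:coded}. If $\delta^*=1$, there are policies with $f\to0$ and $\delta_E\to1$. Then \eqref{eq:cut} with $j=(K_R-1)/n_T$ gives $(K_T-j)\mu\ge1$, which is the stated condition.

\emph{(c)} If $S\le n_T$, then $\varphi=\delta_0$ and $E_{ach}=E_{lb}=\delta_0$. Otherwise $K_R=n_T+1$ and $K_T\ge2$, so that $1/K_T<\kappa\le1$. We have $E_{lb}\ge\max\{1,\Lambda\}$: for $f<1$ take $\lambda=\eta$, and for $f\ge1$ note that $\Lambda\le\kappa$. It thus suffices to achieve $\max\{1,\Lambda(t,f)\}$. Put
\[
t_1=\frac{(1-\kappa)K_T}{K_T-1}\in[0,1),\qquad t_2=\frac{K_T}{K_T-1},
\]
so that $\Lambda(t_1,1-t_1)=\Lambda(t_2,0)=1$.

Consider the triangle in the $(t,f)$-plane with vertices $(1,0)$, $(t_1,1-t_1)$ and $(t_2,0)$. The value $\Lambda$ is achievable at the first two vertices by \eqref{eq:face}, and at the third by Proposition~\ref{pro:coded}. As $\Lambda$ is affine, file splitting achieves it on the whole triangle.

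Now take a point outside the triangle with $t+f\ge1$. If $t\le t_1$, then \eqref{eq:face} achieves $\delta_E=1$ with load $1-t\le f$. If $t>t_1$, the point dominates, in both coordinates, a point of the side joining $(t_1,1-t_1)$ to $(t_2,0)$. Again $\delta_E=1$ is achievable. \hfill$\blacksquare$

\section{Proof of Proposition~\ref{pro:gap}}\label{app:gap}

By \eqref{eq:E}, any bound of at least one on $\varphi(\tau)/\varphi_{lb}(\tau)$, valid for all $\tau\ge\max\{1,t\}$, also bounds $E_{ach}(f)/E_{lb}(f)$ for every $f$. Write
\[
p(\tau)=\frac{\varphi(\tau)}{\delta_0},\qquad q(\tau)=\max_{\lambda\in\mathcal L}q_\lambda(\tau)\ge1 .
\]
Since $S/(M\delta_0)=\gamma$, the function $p$ is the interpolant of $1+\gamma(1/m-\eta)^+$, and it is non-increasing. For $\tau\ge t\ge1$ this gives $p(\tau)\le1+\gamma/\lfloor t\rfloor$, which proves the last claim of the proposition.

It remains to show that $p\le\frac75q$ for $\tau\ge1$. If $\eta\ge1$, then $p=1$. If $\tau\ge3$, then $p\le4/3$. So assume $\eta<1$ and $1\le\tau<3$. With $\lambda_0=\sqrt{(\tau-1)/(\gamma\tau)}$, definition \eqref{eq:q} becomes
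\begin{equation}\label{eq:q2}
q_\lambda=1+\gamma\tau(1-\lambda)\Big(1-\frac{\lambda_0^2}{\lambda}\Big)
=1+\gamma\tau(1-\lambda_0)^2-\gamma\tau\frac{(\lambda-\lambda_0)^2}{\lambda}.
\end{equation}

\emph{Case 1: $\lambda_0\le\eta$.} Here $q\ge q_\eta\ge1+\gamma(1-\eta)^2$. Therefore
\[
p\le1+\gamma(1-\eta)\le q+\gamma\eta(1-\eta)\le q+\tfrac14\le\tfrac54q .
\]

\emph{Case 2: $\lambda_0>\eta>1/\lceil\tau\rceil$.} Note that $\tau>1$. If $\tau>2$, then $\eta>1/3$ and $p\le p(2)\le7/6$. If $\tau\le2$, then $\eta>1/2$ and $\tau-1=\gamma\tau\lambda_0^2\ge\gamma/4$. Hence
\[
p=1+\gamma(1-\eta)(2-\tau)\le1+\frac\gamma2\Big(1-\frac\gamma4\Big)\le\frac{11}8<\frac75 .
\]

\emph{Case 3: $\lambda_0>\eta$ and $\eta\le1/\lceil\tau\rceil$.} Here $p=1+\gamma(\psi-\eta)$, where $\psi$ is the interpolant of $1/m$. Thus $\psi=(3-\tau)/2$ on $[1,2]$, and $\psi=(5-\tau)/6$ on $[2,3]$. Let $\bar q=\max_{0<\lambda\le1}q_\lambda$. We prove that
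\begin{equation}\label{eq:two}
q\ge\bar q-\tfrac35\gamma\eta\qquad\text{and}\qquad\tfrac75\bar q\ge1+\gamma\psi .
\end{equation}
Together, these give $\frac75q\ge1+\gamma\psi-\frac{21}{25}\gamma\eta\ge p$.

Consider the first inequality. If $\lambda_0\ge1$, then $q=\bar q=1$ by \eqref{eq:q2}. Otherwise, $\lambda_0$ lies between consecutive elements $\lambda_1<\lambda_2$ of $\mathcal L$, with $\lambda_1\ge\eta$ and $\lambda_2\le\lambda_1+\eta$. Take $\lambda=\lambda_1$ if $\lambda_0\le\sqrt{\lambda_1\lambda_2}$, and $\lambda=\lambda_2$ otherwise. Then
\[
\frac{(\lambda-\lambda_0)^2}{\lambda}\le\big(\sqrt{\lambda_2}-\sqrt{\lambda_1}\big)^2\le(\sqrt2-1)^2\eta<\frac\eta5 .
\]
The inequality follows from \eqref{eq:q2} and $\tau<3$.

For the second inequality, take $\lambda=1-5\psi/(7\tau)\in(0,1)$. Then
\[
\tfrac75q_\lambda=\tfrac75+\gamma\psi-\frac{7\psi(\tau-1)}{7\tau-5\psi}.
\]
This is at least $1+\gamma\psi$ if and only if $5\psi(7\tau-5)\le14\tau$. On $[1,2]$ the condition reads $35\tau^2-102\tau+75\ge0$, and on $[2,3]$ it reads $35\tau^2-116\tau+125\ge0$. The discriminants are $-96$ and $-4044$, so both conditions hold. This proves \eqref{eq:two}. \hfill$\blacksquare$

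\end{document}
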